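\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}

\title{A quantitative form of Kitaoka's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real number field of discriminant $D$, other than $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$.
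Kala, Kominers, Oller, and Yatsyna showed that every classical ternary quadratic form over $K$ misses some totally positive integer.
We show that it misses at least $\lfloor D^c\rfloor$ of them, counted up to squares of units, where $c>0$ is an absolute constant.
If the root discriminant is at least $32000$, then every ternary lattice, classical or not, misses at least $C^{-d}RD^{3/2}$ of them, where $d$ is the degree, $R$ is the regulator, and $C$ is absolute.
\end{abstract}

\maketitle

\section{Introduction}

Legendre's three-square theorem says that $x^2+y^2+z^2$ misses exactly the positive integers $4^a(8b+7)$, and every positive definite ternary form over $\Z$ misses an arithmetic progression for similar reasons.
Over number fields such congruence obstructions can disappear.
Maa\ss{} \cite{Ma} discovered that over $\Q(\sqrt5)$ the sum of three squares misses nothing at all.

Let $K$ be a totally real number field of degree $d$, with ring of integers $\OO$, discriminant $D$, and regulator $R$.
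Write $\OO^+$ for the set of totally positive integers and $U^2$ for the group of squares of units.
All quadratic forms below have coefficients in $\OO$ and are totally positive definite.
A form is \emph{classical} if its cross coefficients are divisible by $2$.
The values of a form $Q$ are stable under $U^2$, so we call an orbit $\alpha U^2\subset\OO^+$ a \emph{class} and put
\[
E(Q)=\#\{\text{classes that are not represented by }Q\}\in\Z_{\ge0}\cup\{\infty\}.
\]
The form is \emph{universal} if $E(Q)=0$.
We use the same terms for quadratic lattices, which need not be free (see Section \ref{sec:prelim}).
Kitaoka conjectured that universal classical ternary forms exist over only finitely many fields $K$, and this was recently confirmed.

\begin{theorem}[Kala--Kominers--Oller--Yatsyna \cite{KKOY}]\label{thm:KKOY}
If $K$ is not $\Q(\sqrt2)$, $\Q(\sqrt3)$, or $\Q(\sqrt5)$, then $E(Q)\ge1$ for every classical ternary form $Q$ over $K$.
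\end{theorem}

The earlier results closest to our subject are these:
\begin{itemize}
\item Chan--Kim--Raghavan \cite{CKR} proved Theorem \ref{thm:KKOY} for real quadratic fields and found the universal classical ternary forms over the three exceptional fields.
\item In odd degree there is always a local obstruction \cite{EK}.
\item In each degree, only finitely many fields have a universal ternary lattice, classical or not \cite{KY}. In degree $2$ there are at most $13$ such fields \cite{KKPYZ}.
\item Theorem \ref{thm:KKOY} was known for fields of odd discriminant \cite{KKK} and for quartic fields \cite{KK}. As reported in \cite{KKOY}, Hotta has announced a proof under the generalized Riemann hypothesis.
\end{itemize}

In even degree, the missed elements need not be visible locally.
For example, let $p\equiv5\pmod 8$ be a prime.
The sum of three squares has no local obstruction over $\Q(\sqrt p)$, so it represents every squarefree element of $\OO^+$ of sufficiently large norm, by a theorem of Cogdell--Piatetski-Shapiro--Sarnak (see \cite{BH}).
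One may therefore ask how close to universal a ternary form can come.
We prove that the number of missed classes grows like a power of the discriminant, uniformly in the degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property.
If $K$ is a totally real number field other than $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$, then every classical ternary form $Q$ over $K$ satisfies
\[
E(Q)\ge\lfloor D^c\rfloor .
\]
Moreover, for all but finitely many totally real number fields $K$, every classical ternary lattice $L$ over $K$ satisfies $E(L)\ge D^{1/1200}$.
\end{theorem}

In particular, for every $k$, only finitely many totally real fields have a classical ternary lattice that misses at most $k$ classes.
Kitaoka's Conjecture is the case $k=0$.
We use Theorem \ref{thm:KKOY} only for the finitely many fields left out by the second assertion.

The small exponent comes from fields with small root discriminant $\rho=D^{1/d}$ and many nonsquare totally positive units.
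Once $\rho$ exceeds an explicit constant, we get much stronger bounds, and they also hold for nonclassical lattices.
For a ternary lattice $L$, put $m=1$ if $L$ is classical and $m=4$ otherwise.
Let $\fa$ be $m$ times the ideal generated by the Gram determinants of triples of vectors of $L$.
This is an integral ideal, so $\N(\fa)\ge1$.

\begin{theorem}\label{thm:large}
Let $L$ be any ternary lattice over $K$, and assume that $\rho\ge2000m^2$. Then
\[
E(L)\ge\frac{D^{3/2}\N(\fa)}{60\,(290m)^d}
\qquad\text{and}\qquad
E(L)\ge\frac{R\,D^{3/2}\N(\fa)}{C^d},
\]
where $C$ is an absolute constant.
\end{theorem}

The quantity $RD^{3/2}\N(\fa)$ is roughly the number of all classes of norm up to $D^2\N(\fa)$.
In fixed degree, a ternary lattice in fact misses nearly all classes up to a small multiple of this norm.

\begin{theorem}\label{thm:most}
For every $d\ge2$ there is a constant $C_d$ with the following property.
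Let $0<\eps<1$, and let $K$ have degree $d$ and discriminant $D\ge D_0(d,\eps)$.
Then every ternary lattice over $K$ represents a proportion at most $C_d\sqrt\eps$ of the classes of norm at most $\eps D^2\N(\fa)$.
\end{theorem}

The proof in \cite{KKOY} derives a contradiction from the representations of $1$, of a determinant, of the indecomposables, and of a few further elements.
A lattice with few exceptions may miss any one of these, so we count instead.
We compare a weighted number of totally positive integers (Section \ref{sec:positive}) with the theta series of $L$ at the same point.
By Poisson summation, the theta series is the smaller of the two, provided that the dual lattice $L^*$ has few short vectors.

To control $L^*$, we use a twisted trace form to make it an integral $\Z$-lattice.
Applied to $L$ itself, this device is a standard source of lower bounds for ranks of universal forms \cite{Ya,KT,KYZ,Ol}.
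In Section \ref{sec:theta} we apply it to $L^*$, together with the bound of Regev--Stephens-Davidowitz \cite{RS} for the number of vectors of given norm in an integral lattice.
The twisting element must have small norm.
For large $\rho$, a totally positive one exists by a theorem of Chalk, and this leads to Theorems \ref{thm:large} and \ref{thm:most} in Section \ref{sec:large}.
For small $\rho$ we need the sharper bound of Rogers, which gives no control of signs.
We therefore extend the estimate to trace forms with a small negative part, and complete the proof of Theorem \ref{thm:main} in Section \ref{sec:degree}.

Two questions are not settled here.
We do not obtain the analogue of Theorem \ref{thm:main} for nonclassical lattices over fields with $\rho<32000$.
We also prove no upper bound matching Theorem \ref{thm:large}, although $D^2\N(\fa)$ is the natural limit for a counting argument (Remark \ref{rem:limit}).

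\section{Preliminaries}\label{sec:prelim}

From now on $d\ge2$, since $K=\Q$ is covered by Theorem \ref{thm:KKOY}.
We identify $\alpha\in K$ with the vector $(\alpha_1,\dots,\alpha_d)\in\R^d$ of its conjugates.
Products, quotients, absolute values, and inequalities of vectors are taken coordinatewise.
The sum and the product of the coordinates are denoted by $\Tr$ and $\N$.
Let $\fd$ be the different, so that $\N(\fd)=D$.
A fractional ideal $\fb$ is a lattice in $\R^d$ of covolume $\sqrt D\N(\fb)$, and its dual lattice is $(\fd\fb)^{-1}$.

Let $U$ be the unit group and $U^+$ the group of totally positive units.
Then $|U/U^2|=2^d$, so the signatures of units form a subgroup of index $|U^+/U^2|$ in $\{\pm1\}^d$.
On each hypersurface $\{y\in\R_{>0}^d:\N(y)=\text{const}\}$ we use the invariant measure $\prod_{i<d}dy_i/y_i$.
The quotient of such a hypersurface by $U^2$ has volume $2^{d-1}R$.

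We need two classical estimates for fields of large degree.

\begin{theorem}\label{thm:classical}
There is $d_0$ such that every totally real field of degree $d\ge d_0$ has the following properties.
\begin{enumerate}
\item[(a)] We have $\rho\ge60$.
\item[(b)] Every nonzero fractional ideal $\fb$ contains an element $\delta\ne0$ with $|\N(\delta)|\le5.5^{-d}\sqrt D\N(\fb)$.
\end{enumerate}
\end{theorem}

Part (a) follows from Odlyzko's unconditional bound $\rho\ge60.8-o(1)$; see \cite{Od}.
Part (b) follows from Rogers' improvement of Minkowski's bound \cite{Ro}, which has $\sqrt{32.5}$ in place of $5.5$.
Zimmert \cite{Zi} later obtained $\sqrt{50.7}$.

\medskip

Let $(V,Q)$ be a totally positive definite quadratic space of dimension $3$ over $K$, with bilinear form $B$ normalized by $B(v,v)=Q(v)$.
A \emph{ternary lattice} is a finitely generated $\OO$-submodule $L$ that spans $V$ and satisfies $Q(L)\subset\OO$.
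It is \emph{classical} if $B(L,L)\subset\OO$.
Ternary forms correspond to free lattices.
Let $\fv$ be the ideal generated by the Gram determinants of triples in $L$, so that $\fa=m\fv$.
We put
\[
L^\#=\{v\in V:B(v,L)\subset\OO\},\qquad
L^*=\{v\in V:\Tr B(v,L)\subset\Z\}=\fd^{-1}L^\#.
\]

\begin{lemma}\label{lem:dual}
The ideal $\fa$ is integral, and $B(L^*,L^*)\subset(\fd^2\fa)^{-1}$.
In particular, for every $\delta\in\fd\fa$, the bilinear form $\Tr(\delta B(u,v))$ is $\Z$-valued on $L^*$.
\end{lemma}

\begin{proof}
We may localize at a prime, so that $L$ has a Gram matrix $G$ and $L^\#$ has Gram matrix $G^{-1}$.
The diagonal entries of $G$ are integral, and the other entries become integral after multiplication by $2$.
Expanding the determinants shows that $4\det G$ and $4$ times each $2\times2$ minor of $G$ are integral.
If $L$ is classical, the factor $4$ is not needed.
Hence $m\det G$ and the matrix $(m\det G)G^{-1}$ are integral.
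This gives $\fa\subset\OO$ and $B(L^\#,L^\#)\subset\fa^{-1}$, and the other claims follow.
\end{proof}

For $y,t\in\R_{>0}^d$, define the theta series
\[
\Theta(y)=\sum_{v\in L}e^{-\Tr(yQ(v))},\qquad
\Theta^*(t)=\sum_{v\in L^*}e^{-\Tr(tQ(v))}.
\]
With the Euclidean structure $\Tr Q$, the $\Z$-lattice $L$ has rank $3d$, covolume $D^{3/2}\N(\fv)^{1/2}$, and dual $L^*$.
Poisson summation thus gives
\begin{equation}\label{eq:poisson}
\Theta(y)=\frac{\pi^{3d/2}}{\N(y)^{3/2}D^{3/2}\N(\fv)^{1/2}}\,\Theta^*(\pi^2/y).
\end{equation}
It is convenient to describe the size of $y$ by a real parameter $x>0$.
We put
\[
H_x=\{y\in\R_{>0}^d:\N(\pi^2/y)=x^dD^2\N(\fa)\},\qquad
Z_x=(x/\pi^2)^dD^{3/2}\N(\fa).
\]
For $y\in H_x$, the number $Z_x=1/(\N(y)\sqrt D)$ is the density of the lattice $y\OO\subset\R^d$, and \eqref{eq:poisson} becomes
\begin{equation}\label{eq:ratio}
\Theta(y)=(\pi mx)^{d/2}\,Z_x\,\Theta^*(\pi^2/y).
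\end{equation}

\section{Totally positive elements}\label{sec:positive}

The results of this section concern only the field $K$.
We will count totally positive integers with a weight that is slightly smaller than $e^{-\Tr(y\alpha)}$ and has an integrable Fourier transform.
Put $w(u)=0$ for $u\le0$ and
\[
w(u)=e^{-u}\bigl(1-(1+12u)e^{-12u}\bigr)\qquad\text{for }u>0.
\]
For $u>0$ and $\xi\in\R$ we have
\begin{equation}\label{eq:w}
0\le w(u)\le\min(e^{-u},72u^2),\qquad
\int_\R w(s)e^{-2\pi i\xi s}\,ds=\frac{144}{(1+2\pi i\xi)(13+2\pi i\xi)^2}.
\end{equation}
For $u\in\R^d$, put $W(u)=\prod_iw(u_i)$.

\begin{lemma}\label{lem:count}
Let $y\in\R_{>0}^d$, and put $\lambda=2\pi(D\N(y))^{-1/d}$ and $\beta=(2+13\pi/\lambda)/\lambda$. Then
\[
\sum_{\alpha\in\OO^+}W(y\alpha)\ge\frac{(144/169)^d}{\N(y)\sqrt D}\,(1-\beta^d).
\]
\end{lemma}

\begin{proof}
For $\mu\in\fd^{-1}$, put $z=z(\mu)=2\pi\mu/(\lambda y)\in\R^d$.
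By Poisson summation and \eqref{eq:w}, the sum equals
\[
\frac{(144/169)^d}{\N(y)\sqrt D}\sum_{\mu\in\fd^{-1}}\ \prod_{k=1}^d\frac1{(1+i\lambda z_k)(1+i\lambda z_k/13)^2}.
\]
The estimate below shows that this series converges absolutely.
Its term with $\mu=0$ is $1$.

For $\mu\ne0$ we have $|\N(z)|=D|\N(\mu)|\ge1$.
This gives $\prod_k|1+i\lambda z_k|\ge\lambda^d$.
Applied to differences, it also shows that each cube $\prod_k[n_k,n_k+1)$ with $n_k\in\Z$ contains at most one of the points $z(\mu)$.
Put $h(s)=1/(1+(\lambda s/13)^2)$.
The terms with $\mu\ne0$ then have total absolute value at most
\[
\lambda^{-d}\Bigl(\sum_{n\in\Z}\ \sup_{[n,n+1)}h\Bigr)^d\le\lambda^{-d}\Bigl(2+\int_\R h\Bigr)^d=\beta^d.\qedhere
\]
\end{proof}

To pass from weights to numbers of classes, we bound the contribution of one class.

\begin{lemma}\label{lem:class}
Let $\alpha\in\OO^+$. Then:
\begin{enumerate}
\item[(a)] For every $y\in\R_{>0}^d$, we have $\sum_{\eta\in U^2}W(y\alpha\eta)\le5^d$.
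\item[(b)] The integral of $W(y\alpha)$ over any hypersurface $\N(y)=\mathrm{const}$ is at most $2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If all conjugates of $\eta\in U^2$ lie in $(1/2,2)$, then $|\N(\eta-1)|<1$, so $\eta=1$.
Thus each box $\prod_i[2^{k_i},2^{k_i+1})$ with $k_i\in\Z$ contains at most one point of $y\alpha U^2$.
The sum is therefore at most the $d$th power of
\[
\sum_{k\in\Z}\ \sup_{[2^k,2^{k+1})}w\le\sum_{k\le-5}72\cdot4^{k+1}+4+\sum_{k\ge0}e^{-2^k}<0.375+4+0.53<5.
\]

(b) Bound the last factor of $W$ by $1$, and use $\int_0^\infty w(u)\,du/u=\log13-12/13<2$ for the other factors.
\end{proof}

We next look for small totally positive elements in an ideal.
The following lemma is a special case of a theorem of Chalk \cite{Ch}; we recall the standard argument.

\begin{lemma}\label{lem:chalk}
Every nonzero fractional ideal $\fb$ contains a totally positive $\delta$ with $\N(\delta)\le\sqrt D\N(\fb)$.
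\end{lemma}

\begin{proof}
Take a totally positive $\delta\in\fb$ of least norm.
If the inequality fails, Minkowski's theorem gives a nonzero $b\in\fb$ with $|b|<\delta$.
Then both $\delta+b$ and $\delta-b$ are totally positive, and $\N(\delta+b)\N(\delta-b)<\N(\delta)^2$, contrary to the choice of $\delta$.
\end{proof}

If the regulator is large, such elements also exist in most boxes of suitable volume.

\begin{lemma}\label{lem:bad}
Let $\fb$ be a nonzero fractional ideal, and let $\gamma>0$.
Consider the set of $s\in\R_{>0}^d$ with $\N(s)=\gamma^dD\N(\fb)$ for which no $\delta\in\fb$ satisfies $0<\delta<s$.
Its quotient by $U^2$ has volume at most $(14\gamma^{-3/2})^d$.
\end{lemma}

\begin{proof}
Put $T(u)=\max(0,1-|2u-1|)$ and $\psi(u)=\min(1,u^{-2})$.
The Fourier transform of $T$ satisfies $\widehat T(0)=\frac12$ and $|\widehat T(\xi)|\le\frac12\psi(|\xi|)$.
For $s$ in our set, the sum $\sum_{\delta\in\fb}\prod_iT(\delta_i/s_i)$ vanishes.
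Poisson summation then gives
\begin{equation}\label{eq:bad}
1\le\sum_{0\ne\mu\in(\fd\fb)^{-1}}\ \prod_i\psi(|\mu_i|s_i).
\end{equation}

Integrate the right-hand side over the quotient of the hypersurface by $U^2$.
After unfolding, we get a sum over the orbits $\mu U^2$ of integrals over the whole hypersurface.
For such an orbit, the ideal $\fc=\mu\fd\fb$ is integral, and $u=|\mu|s$ runs over the hypersurface $\N(u)=\gamma^d\N(\fc)$.
The function $u^{3/2}\psi(u)$ is bounded by $1$, and its integral against $du/u$ is $8/3$.
So the orbit contributes at most $(8/3)^d(\gamma^d\N(\fc))^{-3/2}$.

Each ideal $\fc$ comes from at most $2^d$ orbits, and $\zeta_K(3/2)\le\zeta(3/2)^d$.
By \eqref{eq:bad}, the volume in question is at most $\bigl(\frac{16}3\zeta(3/2)\gamma^{-3/2}\bigr)^d$.
Finally, $\frac{16}3\zeta(3/2)<14$.
\end{proof}

\section{Trace forms and the dual theta series}\label{sec:theta}

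In this section we bound $\Theta^*$.
For positive definite forms, the count in the proof of the next lemma is due to Regev--Stephens-Davidowitz \cite{RS}, and it rests on the polynomial method of Delsarte--Goethals--Seidel \cite{DGS}.
We give the argument because we also need it for indefinite forms.

\begin{lemma}\label{lem:RS}
Let $\Gamma$ be a free $\Z$-module of rank $n$ with a $\Z$-valued symmetric bilinear form $(\cdot\,,\cdot)$.
Let $S\subset\Gamma$ satisfy $0\in S=-S$, and assume that $(v,v)>0$ for every nonzero $v\in S+S$.
Then for every $\kappa\ge2$,
\[
\sum_{v\in S}e^{-\kappa(v,v)}\le(1-e^{-\kappa/2})^{-n}.
\]
In particular, the sum is at most $1.0441^d$ if $n=3d$ and $\kappa\ge8.5$.
\end{lemma}

\begin{proof}
Every nonzero $v\in S$ has $(v,v)\ge1$.
For $k\ge1$, let $S_k$ contain one vector from each pair $\pm u\in S$ with $(u,u)=k$.
For distinct $u,v\in S_k$ we have $(u\pm v,u\pm v)>0$, and so $|(u,v)|\le k-1$.
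To $u\in S_k$ we attach the polynomial
\[
P_u(v)=(u,v)\prod_{l=1}^{k-1}\Bigl((u,v)^2-\frac{l^2}k(v,v)\Bigr)
\]
on $\Gamma\otimes\R$.
It is homogeneous of degree $2k-1$, it is nonzero at $u$, and it vanishes at the other points of $S_k$.
These polynomials are therefore linearly independent, and $|S_k|\le\binom{n+2k-2}{2k-1}$.

With $q=e^{-\kappa/2}\le1/2$, the sum is thus at most
\[
1+2q\sum_{l\ge1}\binom{n+l-1}{l}q^l=1+2q\bigl((1-q)^{-n}-1\bigr)\le(1-q)^{-n}.
\]
The last claim follows from $(1-e^{-4.25})^{-3}<1.0441$.
\end{proof}

\begin{proposition}\label{prop:definite}
Let $t\in\R_{>0}^d$, and assume that $t\ge8.5\,\delta$ for some totally positive $\delta\in\fd\fa$.
Then $\Theta^*(t)\le1.0441^d$.
\end{proposition}

\begin{proof}
The form $(u,v)=\Tr(\delta B(u,v))$ on $L^*$ is positive definite, and it is $\Z$-valued by Lemma \ref{lem:dual}.
Since $\Tr(tQ(v))\ge8.5\,(v,v)$, the claim follows from Lemma \ref{lem:RS} with $S=\Gamma=L^*$.
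\end{proof}

We now allow $\delta$ to have a few negative conjugates.
Every nonzero vector of $L^*$ is long, so the indefinite trace form is still positive on vectors whose negative part is short.

\begin{proposition}\label{prop:indefinite}
Let $d\ge100$, and let $\delta\in\fd\fa$ be nonzero with at most $d/100$ negative conjugates.
Let $t=\kappa|\delta|$ with a real number $\kappa\ge8.5$, and assume that $\N(t)=5^{-d}D^2\N(\fa)$.
Then $\Theta^*(t)\le2\cdot1.056^d$.
\end{proposition}

\begin{proof}
Let $I=\{i:\delta_i<0\}$.
For $u,v\in L^*$, put
\[
F(v)=\Tr(tQ(v)),\qquad F_-(v)=\sum_{i\in I}t_iQ(v)_i,\qquad(u,v)=\Tr(\delta B(u,v)).
\]
Then $(u,v)\in\Z$ and $\kappa(v,v)=F(v)-2F_-(v)$.
For $v\ne0$, Lemma \ref{lem:dual} gives $\N(Q(v))\ge(D^2\N(\fa))^{-1}$, and hence $F(v)\ge d/5$ by the inequality of arithmetic and geometric means.

Let $S=\{v\in L^*:F_-(v)\le d/50\}$.
As $\sqrt{F_-}$ is a seminorm, every nonzero $v\in S+S$ satisfies
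\[
\kappa(v,v)\ge\frac d5-2\cdot\frac{4d}{50}>0.
\]
So Lemma \ref{lem:RS} applies, and since $F(v)\ge\kappa(v,v)$, it gives $\sum_{v\in S}e^{-F(v)}\le1.0441^d$.

Let $t'$ be obtained from $t$ by doubling the coordinates in $I$.
Splitting the sum into the vectors inside and outside $S$, we get
\[
\Theta^*(t')=\sum_{v\in L^*}e^{-F(v)-F_-(v)}\le1.0441^d+e^{-d/50}\,\Theta^*(t).
\]
By \eqref{eq:poisson}, the function $\N(t)^{3/2}\Theta^*(t)$ is a constant multiple of $\Theta(\pi^2/t)$, so it increases in each coordinate of $t$.
Therefore
\[
\Theta^*(t)\le2^{3|I|/2}\,\Theta^*(t')\le e^{0.0104d}\,\Theta^*(t')\le1.056^d+e^{-0.0096d}\,\Theta^*(t).
\]
The claim follows, because $e^{-0.0096d}\le1/2$.
\end{proof}

\section{Fields of large root discriminant}\label{sec:large}

We now compare the two counts.
For $y\in\R_{>0}^d$, put
\[
\Sigma(y)=\sum_{\alpha\in\OO^+\setminus Q(L)}W(y\alpha).
\]
By Lemma \ref{lem:class}(a),
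\begin{equation}\label{eq:E}
E(L)\ge5^{-d}\,\Sigma(y).
\end{equation}
The next lemma will be used both here and in Section \ref{sec:degree}.

\begin{lemma}\label{lem:compare}
Let $x=1/(5m)$ and $y\in H_x$, and put $M=(144/169)^dZ_x$. Then
\[
M\ge\frac{D^{3/2}\N(\fa)}{(58m)^d}
\qquad\text{and}\qquad
\Sigma(y)\ge M\bigl(1-\beta^d-0.9303^d\,\Theta^*(\pi^2/y)\bigr),
\]
where $\beta\le0.98$ if $\rho\ge60m$, and $\beta\le0.01$ if $\rho\ge2000m$.
\end{lemma}

\begin{proof}
The first inequality holds because $5\pi^2\cdot169/144<58$.
By Lemma \ref{lem:count}, the total weight of $\OO^+$ is at least $M(1-\beta^d)$, where
\[
\beta=\frac{2+13\pi/\lambda}\lambda,\qquad\lambda=\frac{2x\rho\N(\fa)^{1/d}}\pi\ge\frac{2\rho}{5\pi m}.
\]
In the two cases we have $\lambda\ge7.6$ and $\lambda\ge250$, respectively, which gives the bounds for $\beta$.

By \eqref{eq:w} and \eqref{eq:ratio}, the total weight of the elements represented by $L$ is at most
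\[
\Theta(y)=(\pi/5)^{d/2}Z_x\,\Theta^*(\pi^2/y)\le0.9303^dM\,\Theta^*(\pi^2/y).
\]
Subtracting gives the result.
\end{proof}

Call $y\in\R_{>0}^d$ \emph{good} if $\pi^2/y\ge8.5\,\delta$ for some totally positive $\delta\in\fd\fa$, and \emph{bad} otherwise.
This property is invariant under $U^2$.
Lemma \ref{lem:bad}, applied with $\fb=\fd\fa$, $s=\pi^2/(8.5\,y)$, and $\gamma=x/8.5$, shows that for every $x>0$,
\begin{equation}\label{eq:badvolume}
\operatorname{vol}\{y\in H_x/U^2:y\text{ is bad}\}\le\bigl(14\,(8.5/x)^{3/2}\bigr)^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $x=1/(5m)$, and let $M$ be as in Lemma \ref{lem:compare}.
If $y\in H_x$ is good, then that lemma and Proposition \ref{prop:definite} give
\begin{equation}\label{eq:good}
\Sigma(y)\ge M(1-0.01^d-0.972^d)\ge M/60.
\end{equation}

Let us show that $H_x$ contains a good point.
By Lemma \ref{lem:chalk}, there is a totally positive $\delta\in\fd\fa$ with $\N(\delta)\le D^{3/2}\N(\fa)$.
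Choose $\kappa>0$ such that $y=\pi^2/(\kappa\delta)$ lies in $H_x$.
Then $\kappa^d\N(\delta)=x^dD^2\N(\fa)$, so
\[
\kappa\ge x\sqrt\rho\ge\sqrt{2000}/5>8.5,
\]
and $y$ is good.
By \eqref{eq:E} and \eqref{eq:good}, we have $E(L)\ge M/(60\cdot5^d)$.
This proves the first bound.

If $R\le32000^d$, the second bound follows from the first.
So assume that $R>32000^d$.
As $x\ge1/20$ and $14\cdot170^{3/2}<32000$, the bad points of $H_x/U^2$ have volume at most $R$ by \eqref{eq:badvolume}.
The good points therefore have volume at least $2^{d-1}R-R\ge R$.
Unfolding each class and using Lemma \ref{lem:class}(b), we obtain
\[
\frac{RM}{60}\le\int_{H_x/U^2}\Sigma(y)\le2^dE(L),
\]
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
In this proof, the constants implied by $\ll$ and $\gg$ depend only on $d$.
Put $X=\eps D^2\N(\fa)$ and $x=\pi^2\eps^{1/d}$, so that $H_x=\{y:\N(y)=1/X\}$.
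Let $P$ be the number of classes of norm at most $X$, and let $P_L$ be the number of these that are represented by $L$.

For $y\in H_x$, each nonzero vector of the dual lattice of $y\OO$ has $|\N|\ge X/D\ge\eps D$, and hence Euclidean length at least $(\eps D)^{1/d}$.
The product of the covering radius of a lattice in $\R^d$ and the minimum of its dual is at most $d/2$ \cite{Ba}.
So the covering radius of $y\OO$ tends to $0$ as $D\to\infty$, uniformly in $y$ and $L$.
For $D$ large in terms of $d$ and $\eps$, the lattice $y\OO$ therefore has $\gg Z_x$ points in $(1/2,1)^d$ and $\ll Z_x$ points in $(0,2)^d$.

If $y\alpha\in(1/2,1)^d$ with $y\in H_x$, then $\N(\alpha)\le X$.
For fixed $\alpha$, the set of such $y$ has volume at most $1$.
Integrating the number of lattice points over $H_x/U^2$, we get $P\gg RZ_x$.

Next, if $\alpha\in\OO^+$ and $\N(\alpha)\le X$, then there is $y\in H_x$ with $y\alpha\le1$.
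So the set of $y\in H_x$ with $y\alpha\in(0,2)^d$ has volume $\gg1$, and
\[
P_L\ll\int_{H_x/U^2}\#\{\alpha\in Q(L):y\alpha\in(0,2)^d\}.
\]
For good $y$, the integrand is at most $e^{2d}\Theta(y)\ll\sqrt\eps\,Z_x$, by \eqref{eq:ratio} and Proposition \ref{prop:definite}.
For bad $y$ it is $\ll Z_x$, and the bad points have volume $\ll\eps^{-3/2}$ by \eqref{eq:badvolume}.
Thus
\[
\frac{P_L}P\ll\sqrt\eps+\frac{\eps^{-3/2}}R.
\]
By a theorem of Remak \cite{Re}, only finitely many totally real fields of degree $d$ have regulator below a given bound.
So $R\ge\eps^{-2}$ for large $D$, and the result follows.
\end{proof}

\begin{remark}\label{rem:limit}
Since $\Theta^*\ge1$, equation \eqref{eq:ratio} gives $\Theta(y)\ge Z_x$ on all of $H_x$ as soon as $x\ge1/(\pi m)$.
So at norms exceeding $D^2\N(\fa)$ by a suitable factor exponential in $d$, the vectors of $L$ outnumber the integers to be represented.
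A comparison of the two counts cannot detect exceptions in that range.
\end{remark}

\section{Classical lattices over fields of large degree}\label{sec:degree}

Theorem \ref{thm:large} leaves out the fields with $\rho<2000$, whose degrees need not be bounded.
Write $|U^+/U^2|=2^j$.
We treat the cases of large and small $j$ separately.
The first case is well known (compare \cite[Proposition 2.5]{KKK}).

\begin{lemma}\label{lem:units}
Every classical ternary lattice $L$ satisfies $E(L)\ge2^j-3$.
\end{lemma}

\begin{proof}
Suppose that $Q(u)$ and $Q(v)$ are units in different classes, where $u,v\in L$.
Their product is not a square, so $u$ and $v$ are linearly independent.
Thus $B(u,v)^2<Q(u)Q(v)$ at every real place.
Taking norms gives $|\N(B(u,v))|<1$, and so $B(u,v)=0$, as $L$ is classical.
Since $L$ has rank $3$, it represents at most three classes of units.
\end{proof}

\begin{proposition}\label{prop:degree}
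If $d$ is sufficiently large and $j\le d/100$, then every classical ternary lattice $L$ over $K$ satisfies
\[
E(L)\ge\frac{D^{3/2}\N(\fa)}{2\cdot290^d}\ge\frac{1.6^d}2.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:classical}, we have $\rho\ge60$, and there is a nonzero $\delta\in\fd\fa$ with
\[
|\N(\delta)|\le5.5^{-d}D^{3/2}\N(\fa).
\]
The signatures of units form a subspace of codimension $j$ in $\{\pm1\}^d\cong\mathbb F_2^d$, and this subspace has a complement spanned by $j$ coordinate vectors.
After multiplying $\delta$ by a unit, we may therefore assume that it has at most $j$ negative conjugates.

Choose $\kappa>0$ such that $t=\kappa|\delta|$ satisfies $\N(t)=5^{-d}D^2\N(\fa)$.
Then
\[
\kappa\ge\frac{5.5\sqrt\rho}5\ge1.1\sqrt{60}>8.5,
\]
so Proposition \ref{prop:indefinite} gives $\Theta^*(t)\le2\cdot1.056^d$.
The point $y=\pi^2/t$ lies in $H_{1/5}$.
By Lemma \ref{lem:compare} with $m=1$, for large $d$ we have
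\[
\Sigma(y)\ge M\bigl(1-0.98^d-2\cdot0.983^d\bigr)\ge M/2.
\]
The first inequality now follows from \eqref{eq:E}.
The second holds because $60^{3/2}/290>1.6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be a classical ternary lattice over $K$.
If $\rho\ge2000$, then $290^d\le D^{3/4}$, and Theorem \ref{thm:large} gives $E(L)\ge D^{3/4}/60\ge D^{1/1200}$.

Suppose that $\rho<2000$, so that $D^{1/1200}<2^{11d/1200}$.
By Hermite's theorem, there are only finitely many such fields in each degree.
After excluding finitely many fields, we may thus assume that $d$ is as large as we wish.
If $j>d/100$, then $E(L)\ge2^{d/100}-3$ by Lemma \ref{lem:units}.
If $j\le d/100$, then $E(L)\ge1.6^d/2$ by Proposition \ref{prop:degree}.
Both bounds exceed $2^{11d/1200}$ for large $d$, which proves the second assertion.

Finally, choose $0<c\le1/1200$ so small that $D^c<2$ for each of the finitely many excluded fields.
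For these fields $\lfloor D^c\rfloor=1$, and the first assertion is Theorem \ref{thm:KKOY}.
For all other fields it follows from the second assertion.
\end{proof}

\end{document}
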